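# Network capacity regions have existential single-letter characterizations

Claude

*Autonomous unpublished manuscript*

**Abstract.** C. T. Li showed that the capacity region of a general communication network is expressible at level $\Pi^H_{17}$ of his linear entropy hierarchy. He asked for the lowest possible level for the broadcast and interference channels. We show that the answer, for these channels and for his general network, is exactly $\Delta^H_1$. We also find the exact levels when linear entropy inequalities are the only atomic formulas. In particular, the capacity region of a discrete memoryless network is described by a fixed number of auxiliary variables, finitely many Markov chains and one entropy inequality. These results follow from a characterization of all classes of distributions definable by linear entropy inequalities with auxiliary variables.

## 1. Setting and results

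### 1.1 Formulas

Random variables are discrete and have finite entropy. They live on $[0,1]$ with Lebesgue measure, so any extension of a joint law by further variables can be realized. Logarithms are to base 2, $h$ is the binary entropy function, and $\mathbb N=\{1,2,\dots\}$.

The linear entropy hierarchy [1, §VIII] has two kinds of atomic formulas:

- homogeneous linear inequalities ($\ge 0$) among joint entropies, with rational coefficients;
- *channel atoms* $Y'|X'\overset r\sim Y|X$. Such an atom says that, after relabelling, every value $x$ of $X'$ is a value of $X$ and $p_{Y'|X'}(\cdot|x)=p_{Y|X}(\cdot|x)$.

A channel atom may have several conditioning variables. Our results hold whether these are relabelled jointly or separately.

Boolean combinations of atoms form $\Delta_0^H$. Prefixing $i$ alternating blocks of quantifiers over random variables gives $\Sigma_i^H$ or $\Pi_i^H$, according as the first block is existential or universal. We use the superscript "ent" for the same hierarchy without channel atoms.

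A *class* is a set of joint laws of a tuple of fixed length, invariant under relabelling each variable. A class belongs to a level if a formula of that level defines it, and $\Delta_i=\Sigma_i\cap\Pi_i$.

### 1.2 Networks

A *joint source-channel Markov network* with $k$ terminals [1, §VII] consists of a source law $p_W$, a demand $p_{Z|W}$, an initial state law $p_S$ and a channel $p_{YS'|XS}$. Here $W,X,Y,Z$ are $k$-tuples, and all alphabets are countable.

In a scheme of length $n$, terminal $i$ is given its component of $n$ i.i.d. source symbols. It chooses each channel input from its own past, possibly at random, and finally outputs $\hat Z_i^n$. The error $P_e$ is the total variation distance between the law of $(W^n,\hat Z^n)$ and $(p_Wp_{Z|W})^{\otimes n}$. The network is *feasible* if the infimum of $P_e$ over all $n$ and all schemes is $0$.

Following [1], a *presentation* of the network is a tuple $(W,X,Y,Z,S,L_S,S',L_{S'})$ with these properties:

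- $(X,S,Y,S')\sim p_Xp_Sp_{YS'|XS}$, where $p_X$ has full support on the product of the input alphabets.
- Independently, $(W,Z)\sim p_Wp_{Z|W}$.
- The label $L_S$ determines $S$, and given $S=s\in\{0,1,\dots\}$ it is uniform on $s+3$ points. The same holds for $L_{S'}$ and $S'$.

As is implicit in [1], every state has positive $p_S$-mass, since otherwise the tuple does not determine the channel. Let $\mathsf{Feas}_k$ be the class of presentations of feasible networks, up to relabelling.

For discrete memoryless networks, fix the terminals and which terminals know and want each of $l$ independent messages. A rate vector $R$ is in the capacity region if, for every $\epsilon>0$ and all large $n$, some length-$n$ code has rates at least $R_i-\epsilon$ and error at most $\epsilon$.

The corresponding *memoryless capacity class* consists of the laws of $(X,Y,W_1,\dots,W_l)$ such that the tuples $X,Y$ are finite-valued, the support of $X$ is a product set, and $(H(W_1),\dots,H(W_l))$ is in the capacity region of $p_{Y|X}$. Examples are the classes $\mathsf{BC}$ and $\mathsf{IC}$ of the two-receiver broadcast and interference channels, and the class of the relay channel.

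### 1.3 Previous results

Li [1] characterized feasibility by a $\Pi^H_{17}$ formula. He posed the problem of finding the lowest level for $\mathsf{BC}$ and for $\mathsf{IC}$. To my knowledge, no lower level has since been obtained for any of these classes.

The classical existential candidates fail. The Han–Kobayashi region is suboptimal by Nair, Xia and Yazdanpanah [2]. Marton's region was shown to be suboptimal in 2026 by Huang, Liu and Liu [3].

Conditional independence constraints are known to encode undecidable problems [4, 5, 6]. The expressive power of probabilistic independence logic over labelled finite structures is studied in [7]. These works do not characterize the classes of unlabelled laws definable by entropy constraints.

### 1.4 New results

**Theorem 1.** Every $\mathsf{Feas}_k$ and every memoryless capacity class is in $\Delta_1^H$. None of $\mathsf{BC}$, $\mathsf{IC}$ and $\mathsf{Feas}_k$ $(k\ge2)$ is in $\Delta_0^H$.

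This lowers the level of Li's main theorem to the optimum and solves his open problem. The proof uses one negated channel atom. The exact levels without channel atoms are as follows.

**Theorem 2.**

(a) Every memoryless capacity class is defined by a formula
$$\exists U_1,\dots,U_m:\ \ (\text{finitely many conditional independences})\ \wedge\ H(U_1|U_2)\ge H(U_3).\tag{1}$$
In particular it is in $\Sigma_1^{\rm ent}$. Neither $\mathsf{BC}$ nor $\mathsf{IC}$ is in $\Pi_1^{\rm ent}$.

(b) $\mathsf{Feas}_k\in\Delta_2^{\rm ent}$. For $k\ge3$ it is in neither $\Sigma_1^{\rm ent}$ nor $\Pi_1^{\rm ent}$.

The formulas do not depend on the channel or on its alphabet sizes, and they are exact on the boundary of the region. They are long, and some auxiliary variables have countably infinite support, as [1] allows. They give no cardinality bounds and no algorithm for computing capacity.

The upper bounds come from a general theorem. A set $a\subseteq\mathbb N^{\ell+1}$ *codes* a law $p$ on $\mathbb N^\ell$ if
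$$p(x)=\sum_{j:(x,j)\in a}2^{-j}\quad\text{for all }x.$$
A class is *arithmetical*, or $\Sigma^1_1$, if the set of codes of its members is. Here $\Sigma^1_1$ means definable by one existential quantifier over functions $\mathbb N\to\mathbb N$ followed by an arithmetical formula.

The *product* of laws $P,Q$ is the law of $((X_i,X_i'))_{i\le\ell}$, where $\bar X\sim P$ and $\bar X'\sim Q$ are independent. Let $\langle\mathcal K\rangle$ be the class of finite products of members of $\mathcal K$. It includes the empty product, the law of a constant tuple.

**Theorem 3.** Let $\mathcal K$ be a $\Sigma^1_1$ class.

(a) There is a $\Sigma_1^{\rm ent}$ formula $\Phi(B,\bar X)$ which, whenever $B$ is a fair bit, holds if and only if the law of $\bar X$ is in $\mathcal K$.

(b) $\langle\mathcal K\rangle$ is defined by a formula of the form (1). Consequently, a class is definable by an existentially quantified conjunction of linear entropy inequalities if and only if it is $\Sigma^1_1$, contains the constant law, and is closed under products.

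(c) $\mathcal K\in\Sigma_1^H$.

The main obstacle is that entropies add under products. No $\Sigma_1^{\rm ent}$ formula can therefore say that a variable is a single fair bit. Lemma 3 overcomes this by forcing all variables to split simultaneously into independent factors, in each of which a designated variable is a fair bit or a constant.

## 2. Basic formulas

Juxtaposition denotes a tuple. Write $X\preceq Y$ if $X$ is a function of $Y$; this is the statement $X\perp X\mid Y$. Write $X\equiv Y$ if each is a function of the other.

A *CI formula* is an existentially quantified finite conjunction of conditional independence statements. Each statement is the linear inequality $-I(X;Y|Z)\ge0$. Every CI formula holds when all its variables are constant.

Let $\phi[Z]$ be the CI formula $\phi$ with $Z$ added to every conditioning. It implies that $\phi$ holds under each conditional law given $Z=z$. Conversely, witnesses for these conditional laws, of entropy $h_z$, combine into witnesses for $\phi[Z]$ of entropy at most $H(Z)+\sum_z p(z)h_z$, provided this is finite.

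The next lemma is known. Triples come from [8], the test for equal size from [4], and the group configuration from [9, 5]. We include a proof because we use the configuration again.

**Lemma 1.** There are CI formulas with the following meanings.

- $\mathrm{Eq}(U,V)$: $U$ and $V$ are uniform on finite sets of equal size.
- $\mathrm{Two}(U)$: $U$ is uniform on a set whose size is a power of 2, possibly 1.
- $\mathrm{Odd}(U)$: $U$ is uniform on a set of odd size.

Their witnesses can be chosen with entropy $O(H(U))$.

*Proof.* Call $(X,Y,Z)$ a *triple* if the variables are pairwise independent and each is a function of the other two. On the support,
$$p(x,y,z)=p(x)p(y)=p(x)p(z)=p(y)p(z).$$
Every pair $(x,y)$ occurs, so all three variables are uniform of the same size.

Let $\mathrm{Eq}(U,V)$ say that there are triples $(U,R,R')$ and $(V,R,R'')$. For $U,V$ uniform on $\mathbb Z_q$, witnesses are an independent uniform $R$, together with $R+U$ and $R+V$.

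A *group configuration* is a family $(X_S)$, indexed by nonempty $S\subseteq\{1,2,3\}$, such that $X_1,X_2,X_3$ are independent and $(X_S,X_T,X_{S\cup T})$ is a triple whenever $S,T$ are disjoint. We claim that, after relabelling, the $X_i$ are uniform on a finite abelian group $G$ and $X_S=\sum_{i\in S}X_i$.

Write $X_{123}=F(X_1,X_2,X_3)$, with range $G$. The map $F$ is bijective in each argument. Fix a base point and call its image $0$. Label the $X_i$ so that $F(g,0,0)=F(0,g,0)=F(0,0,g)=g$. Label $X_{12}$ by $F(X_1,X_2,0)$, and label $X_{13},X_{23}$ similarly.

Since $F$ depends on $(x,y)$ only through $g=F(x,y,0)$, we have
$$F(x,y,z)=F(g,0,z)=F(0,g,z),$$
and likewise for the other pairs of positions. In particular, an entry may be moved to any position holding $0$. Hence $x+y:=F(x,y,0)$ is commutative, and $F(x,y,z)=(x+y)+z=x+(y+z)$. The operation is cancellative with identity $0$, which proves the claim. Conversely, every finite abelian group gives a configuration.

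The condition $X_{23}\preceq X_{12}X_{13}$ holds exactly when $2G=0$. For necessity, compare $(0,0,0)$ with $(-g,g,g)$. The condition $X_1\preceq X_{12}X_{13}X_{23}$ holds exactly when $|G|$ is odd. Indeed, $2X_1=X_{12}+X_{13}-X_{23}$, while if $2g=0$ the pairwise sums do not distinguish $(g,g,g)$ from $(0,0,0)$. Taking $X_1=U$ gives Two and Odd. ∎

**Lemma 2.** There is a CI formula $\mathrm{Dom}(A,T)$ such that:

(i) if it holds and $T$ is constant, then $A$ is constant;

(ii) if $T$ is a fair bit, it holds for every $A$.

*Proof.* First define $\mathrm{Fin}(A,T)$ as
$$\exists U,U',V,T':\ \mathrm{Two}(U),\ \mathrm{Eq}(U,U'),\ \mathrm{Odd}(V),\ \mathrm{Eq}(T,T'),\ U\preceq VT',\ A\preceq UU'.$$
If $T$ is constant, then $U\preceq V$, so the size of $U$ divides an odd number. Thus $U$, $U'$ and $A$ are constant.

Suppose that $T$ is a fair bit and $A$ has at most $r$ values. Choose a power of two $q$ with $\max(r,2)\le q\le2r$, and label $A$ in $\mathbb Z_q$. For $\xi$ uniform on $[0,1)$ and independent of $A$, put
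$$U=\lfloor q\xi\rfloor,\qquad V=\lfloor(q-1)\xi\rfloor,\qquad T'=U-V,\qquad U'=U+A\bmod q.$$
Then $T'\in\{0,1\}$ has mean $1/2$. So Fin holds, with witnesses of entropy $O(1+\log r)$.

Now let $\mathrm{Dom}(A,T)$ say that there are $K,L_1,L_2,T'$ with
$$\mathrm{Eq}(T,T'),\quad L_1\perp L_2,\quad \mathrm{Fin}(A,T')[K],\quad \mathrm{Fin}(K,T')[L_1],\quad \mathrm{Fin}(K,T')[L_2].$$
If $T$ is constant, then $A\preceq K$, and $K$ is a function of each of two independent variables. This proves (i).

For (ii), label $A$ by $1,2,\dots$ in order of nonincreasing probability. Then $p(a)\le1/a$, so $\mathbb E\log A\le H(A)$. Put $K=1+\lfloor\log A\rfloor$, which has finite mean. Let $L_1,L_2$ be i.i.d. with
$$P(L_i\ge n)=P(K\ge n)^{1/2}\le(\mathbb EK/n)^{1/2}.$$
Their minimum has the law of $K$, so we may couple them to satisfy $\min(L_1,L_2)=K$. The tail bound gives $\mathbb E\log L_i<\infty$. Let $T'$ be an independent fair bit.

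Given $K$, the variable $A$ has at most $2^K$ values. Given $L_i$, the variable $K$ has at most $L_i$ values. So the conditional witnesses for Fin have finite average entropy. Finally, any $\mathbb N$-valued $L$ satisfies $H(L)\le1+2\mathbb E\log L$, by comparison with the law $1/(n(n+1))$. Hence $K,L_1,L_2$ have finite entropy too. ∎

## 3. The splitting lemma

**Lemma 3.** For every $m\ge0$ there is a CI formula $\mathrm{Split}(B,A_1,\dots,A_m)$ such that:

(i) it holds whenever $B$ is a fair bit;

(ii) if it holds, the law of $(B,A_1,\dots,A_m)$ is, up to relabelling, a finite product of laws in each of which the first variable is a fair bit or a constant.

There is also a CI formula $\mathrm{Mark}(C,B,T)$ such that, for a fair bit $B$:

(iii) Mark implies that $C$ is a fair bit independent of $B$, that $T\preceq CB$, and that $T$ depends on $B$ for exactly one value of $C$. It holds when $C,B$ are independent fair $\{0,1\}$-bits and $T=C\cdot B$.

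*Proof.* Put $A_0=B$ and $A=(A_0,\dots,A_m)$. Let
$$\Lambda=\{s\in\mathbb F_2^3:s_1+s_2+s_3=0\}.$$
Set $1'=2$ and $2'=3'=1$. We introduce variables $M=(M_1,M_2,M_3)$, $Q_s$, $A_j^s$ and $A_j^{i,e}$, for $s\in\Lambda$, $0\le j\le m$, $i\in\{1,2,3\}$ and $e\in\mathbb F_2$. The constraints are as follows.

**(S1)** $M\perp A$, and there is a group configuration with $2G=0$ in which $(X_1,X_2,X_{12},X_3)=(M_1,M_2,M_3,B)$. In particular, $B+M_1$ and $B+M_2$ are available as variables.

**(S2)** Given $M$, the four tuples $A^s=(A_j^s)_j$ are mutually independent, and $A_j\equiv(A_j^s)_{s\in\Lambda}$ for each $j$.

**(S3)** $A_j^{i,e}\preceq M_iA_j$. Given $M$, we have $A_j^{i,e}\equiv(A_j^s)_{s:s_i=e}$.

**(S4)** $Q_s\preceq M$. For each $i$, given $(M_i,B+M_{i'})$, we have $Q_s\equiv A_0^{i,s_i}$.

For (i), take $M$ uniform on $\Lambda$ and independent of $A$. Put
$$Q_s=1\{M=s\},\qquad A_j^s=1\{M=s\}\cdot A_j,\qquad A_j^{i,e}=1\{M_i=e\}\cdot A_j.$$
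Conditions (S1)–(S3) are immediate. In (S4), both sides are equivalent to $B$ if $M_i=s_i$, and both are constant otherwise.

Now assume (S1)–(S4). We first construct the factors and then bound their size.

*Step 1: the factors.* Let $\Omega$ be the support of $A$. Conditioning on $M$ does not change the law on $\Omega$. Given $M=g$, the tuple $A^s$ generates a $\sigma$-field $\mathcal F_g^s$ on $\Omega$. Given $M_i=x$, the tuple $(A_j^{i,e})_j$ generates a $\sigma$-field $\mathcal P_{i,x}^e$.

For each $g$, the four fields $\mathcal F_g^s$ are independent and generate all subsets of $\Omega$. Moreover,
$$\mathcal P^e_{i,g_i}=\bigvee_{s:s_i=e}\mathcal F_g^s,\qquad \mathcal F_g^s=\mathcal P_{i,g_i}^{s_i}\cap\mathcal P_{l,g_l}^{s_l}\quad(i\ne l).\tag{2}$$
Thus each pair $(\mathcal P^0_{i,x},\mathcal P^1_{i,x})$ identifies $\Omega$ with a product of two probability spaces.

Say that $(i,x)$ *splits* a $\sigma$-field $\mathcal G$ if $\mathcal G=\mathcal G^0\vee\mathcal G^1$ with $\mathcal G^e\subseteq\mathcal P^e_{i,x}$. A subset of a product of two countable sets lies in $\mathcal G^0\vee\mathcal G^1$ exactly when its sections lie in $\mathcal G^0$ and $\mathcal G^1$ respectively. Hence
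$$(\mathcal G^0\vee\mathcal G^1)\cap(\mathcal H^0\vee\mathcal H^1)=(\mathcal G^0\cap\mathcal H^0)\vee(\mathcal G^1\cap\mathcal H^1).$$
So the fields split by $(i,x)$ are closed under intersections as well as joins, and necessarily $\mathcal G^e=\mathcal G\cap\mathcal P_{i,x}^e$.

Let $\mathbb L$ be the lattice of fields split by every $(i,x)$. By (S2) and (S3), it contains each $\sigma(A_j)$. Also, given $M_i=x$, the variable $A_j^{i,e}$ generates $\sigma(A_j)\cap\mathcal P^e_{i,x}$.

The lattice $\mathbb L$ also contains every $\mathcal P^e_{l,y}$. To see this, fix $(i,x)$. If $l\ne i$, choose $g$ with $g_i=x$ and $g_l=y$; then (2) shows that $(i,x)$ splits $\mathcal P_{l,y}^e$. Every $\mathcal F_g^s$, for arbitrary $g$, is an intersection of two fields of this kind. Hence $(i,x)$ splits every $\mathcal F_g^s$, and therefore every $\mathcal P^e_{i,y}$ too.

For each triple $\chi=(\chi_1,\chi_2,\chi_3)$ of maps $G\to\mathbb F_2$, put
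$$\mathcal F_\chi=\bigcap_{i,x}\mathcal P_{i,x}^{\chi_i(x)}.$$
Splitting successively by the finitely many pairs $(i,x)$ shows that the $\mathcal F_\chi$ are independent, and that $\mathcal G=\bigvee_\chi(\mathcal G\cap\mathcal F_\chi)$ for all $\mathcal G\in\mathbb L$.

Let $A_{j,\chi}$ generate $\sigma(A_j)\cap\mathcal F_\chi$. Then $A_j\equiv(A_{j,\chi})_\chi$, and the tuples $(A_{j,\chi})_j$ are independent. This is the required product. Since $B$ is uniform, so is each component $B_\chi=A_{0,\chi}$.

*Step 2: each $B_\chi$ has at most two values.* Let $b\ne b'\in G$ be values of $B$ that differ only in component $\chi$. We claim that
$$\chi_1(b)\ne\chi_1(b').\tag{3}$$
This suffices, because $\chi_1$ takes only two values.

By Step 1,
$$\text{given }M_i=x,\quad A_0^{i,e}\text{ separates }b\text{ from }b'\iff\chi_i(x)=e.\tag{4}$$
Put $t=b+b'$. Suppose that values $g,g'$ of $M$ satisfy $g_i=g_i'=x$ and $g'_{i'}=g_{i'}+t$. The outcomes $(g,b)$ and $(g',b')$ then give the same value of $(M_i,B+M_{i'})$. So (S4) and (4) yield
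$$Q_s(g)\ne Q_s(g')\iff\chi_i(x)=s_i.\tag{5}$$

Since $\mathcal F_\chi$ is nontrivial, (2) forces $\chi_3(x+y)=\chi_1(x)+\chi_2(y)$ for all $x,y\in G$. In particular,
$$\chi_1(b)+\chi_2(0)=\chi_3(b)=\chi_1(b')+\chi_2(t).$$
If (3) fails, then $\chi_2(t)=\chi_2(0)$. Choose
$$s=(\chi_1(0)+1,\ \chi_2(0)+1,\ \chi_3(0))\in\Lambda.$$
Applying (5) with $i=1,2,3$ gives, respectively,
$$Q_s(0,0,0)=Q_s(0,t,t),\qquad Q_s(0,t,t)=Q_s(t,t,0),\qquad Q_s(0,0,0)\ne Q_s(t,t,0).$$
This contradiction proves (3), and hence (ii).

Finally, let Mark be the formula for $m=0$, with $C=M_1$ and $T=A_0^{1,1}$ left free. If $B$ is a fair bit, then $G=\mathbb F_2$, and (3) gives $\chi_1(0)\ne\chi_1(1)$. Now (iii) follows from (4) and the witnesses for (i). ∎

## 4. Expressing events with one fair bit

An *event formula* has random variables as its free variables, and quantifies existentially over random variables and events. It is a conjunction of conditions of three kinds:

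1. Boolean identities among events, holding almost surely.
2. $P(E)=1/2$. We then call $E$ *fair*.
3. "$X\perp Y\mid Z$ on $E$", meaning conditional independence under $P(\cdot\mid E)$. The tuples $X,Y,Z$ may include indicators of events. The condition is vacuous if $P(E)=0$.

**Lemma 4.** For every event formula $\phi(\bar X)$ there is a CI formula $\phi^*(B,\bar X)$ that is equivalent to it whenever $B$ is a fair bit.

*Proof.* We represent events in a way similar to the switches of [4]. Introduce $\Theta$ and $D$ with $\mathrm{Eq}(B,D)$ and $D\perp\Theta$. Call any $T\preceq\Theta D$ a *marker*. Given a value of $\Theta$, a marker is either constant or equivalent to $D$. Let $[T]$ be the event, determined by $\Theta$, on which the second alternative holds. Then
$$[T]=[T']\cup[T'']\iff T\equiv T'T''\text{ given }\Theta,$$
$$[T]=[T']^c\iff D\preceq\Theta TT'\ \text{ and }\ T\perp T'\mid\Theta.$$
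With intermediate markers, these express all Boolean identities.

Represent each event $E$ by variables $I_E\preceq\Theta$ and $T_E\preceq I_ED$, with the interpretation $E=[T_E]$. To force $I_E\equiv1_E$, introduce $C,C'\preceq\Theta$ and markers $T,T'$, and require:

- $\mathrm{Mark}(C,D,T)$ and $\mathrm{Mark}(C',D,T')$;
- $[T_E]=[T]\mathbin\triangle[T']$;
- $I_E\perp C$, and each of $I_E,C,C'$ is a function of the other two.

By Lemma 3(iii), we may label the fair bits as $C=1_{[T]}$ and $C'=1_{[T']}$. Then $1_E=C\oplus C'$, and their joint law is $\begin{pmatrix}u&v\\v&u\end{pmatrix}$ for some $u,v$.

If $uv=0$, then $1_E$ is constant. So is $I_E$, being both a function of $C$ and independent of $C$. If $uv>0$, then $I_E$ has two values given $C$, and hence two values in all. It changes whenever exactly one of $C,C'$ changes. So $I_E\equiv1_E$ in both cases.

Replace each indicator $1_E$ by $I_E$, and each condition $P(E)=1/2$ by $\mathrm{Eq}(I_E,B)$. For a condition of the third kind, represent $F=E^c$ as well, and write
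$$\exists A:\quad X\perp Y\mid ZI_FA\quad\wedge\quad\mathrm{Dom}(A,T_F)[I_F].\tag{6}$$
On $E$, the variable $T_F$ is constant, so $A$ is constant there by Lemma 2(i). Thus (6) implies the desired condition. This proves that $\phi^*$ implies $\phi$.

Conversely, take witnesses for $\phi$. For each event $E$, let $C$ be a fresh fair bit and put $C'=C\oplus1_E$ and $I_E=1_E$. Let $\Theta$ collect all these variables, and let $D$ be a further fresh fair bit. Use $1_{E'}\cdot D$ as the marker of each event $E'$ that occurs. In (6), let $A$ equal $X$ on $F$ and be constant on $E$. Given $F$, the variable $T_F$ is a fair bit, so Lemma 2(ii) applies. ∎

## 5. Expressing computations

### 5.1 Four constructions

The following are all expressible by event formulas.

**Equal probabilities.** To say $P(E\mid Z)=P(F\mid Z)$, introduce a fair event $C$ independent of $(Z,1_E,1_F)$. Require $(C\cap E)\cup(C^c\cap F)$ to be independent of $C$ given $Z$. (A similar device appears in probabilistic team semantics [10].) For fixed $r$, we can then say $P(E)=1/r$, by making $E$ one of $r$ equiprobable events that partition the space.

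**Geometric variables.** Call $N$ *geometric* if, after relabelling, $P(N=n)=2^{-n}$ for $n\in\mathbb N$. This labelling is unique.

Require a fair event $F$ such that $1_F\preceq N$ and $N$ is constant on $F$. Require a fair event $C$ independent of $N$, and put $C'=C^c\cap F^c$. Finally, require a variable $N'\perp(1_C,1_{C'})$ such that $N'\equiv N$ on $C$, and also $N'\equiv N$ on $C'$.

These conditions imply that the law of $N$ and its conditional law on $F^c$ agree up to relabelling. So the multiset $\mathcal M$ of masses of $N$ satisfies $\mathcal M=\{1/2\}\uplus\frac12\mathcal M$. It therefore contains every $2^{-n}$, and these sum to 1. Hence $N$ is geometric and $F=\{N=1\}$.

Conversely, for geometric $N$, let $N'$ be $N$ on $C$, $N-1$ on $C'$, and a fresh geometric variable elsewhere.

**Equality and successor.** Let $N,N'$ be independent and geometric. The conditions $1_E\preceq NN'$ and "$N\equiv N'$ on $E$" say that $E$ is a partial matching in $\mathbb N^2$. For such an event,
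$$P(E)=\sum_{(n,n')\in E}2^{-n}2^{-n'}\le\frac12\sum_{(n,n')\in E}(4^{-n}+4^{-n'})\le\frac13.$$
Equality holds exactly for the full diagonal, so adding $P(E)=1/3$ defines $\{N=N'\}$. By the same calculation with $n'-1$ in place of $n'$, the event $\{N'=N+1\}$ is the unique matching that avoids $\{N'=1\}$ and has probability $1/6$.

**Universal sentences.** Let $\theta$ be a universal sentence over $\mathbb N$ with $d$ variables. It may use "$x=1$", "$y=x+1$" and unknown relations of arity at most $d$.

Take independent geometric variables $N_1,\dots,N_d,N_1^*,\dots,N_d^*$. Events determined by $(N_1^*,\dots,N_r^*)$ correspond exactly to relations $R\subseteq\mathbb N^r$, so we can quantify over relations. The event $\{R(N_{i_1},\dots,N_{i_r})\}$ is the unique event determined by $(N_1,\dots,N_d)$ that agrees with $\{R(N_1^*,\dots,N_r^*)\}$ on $\bigcap_t\{N_t^*=N_{i_t}\}$.

Every tuple has positive probability. Hence the relations satisfy $\theta$ exactly when its quantifier-free part holds almost surely at $(N_1,\dots,N_d)$. This is a Boolean identity among events already defined.

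### 5.2 Encoding a $\Sigma^1_1$ class

**Proposition 5.** For every $\Sigma^1_1$ class $\mathcal K$ there is an event formula $\phi(\bar X,V,Z)$ such that:

(i) $\phi$ implies $H(V|Z)\le1$;

(ii) the law of $\bar X$ is in $\mathcal K$ if and only if some $V,Z$ satisfy $\phi$ with $H(V|Z)=1$.

*Proof.* Write $\bar X=(X_1,\dots,X_\ell)$.

*Step 1: a machine.* By Kleene's normal form [11], there is an oracle machine such that $a$ codes a member of $\mathcal K$ if and only if, for some $f:\mathbb N\to\mathbb N$, the machine never halts with oracles $a,f$. Represent $f$ by the infinite set of its partial sums.

For any finite or infinite set $b=\{b_1<b_2<\cdots\}\subseteq\mathbb N$, put
$$c_b=\{(b_j,i):1\le i\le b_j-j+2\}.$$
Membership in $c_b$ is decidable from $b$. Give the machine a third oracle $c$, and let it search in parallel for a discrepancy between $c$ and $c_b$, halting if it finds one. The resulting machine has two properties:

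- if it never halts on $(a,b,c)$, then $c=c_b$;
- $a$ codes a member of $\mathcal K$ if and only if it never halts on $(a,b,c_b)$ for some **infinite** $b$.

Implement it as a register machine with oracle tests, and use the classical encoding of runs by clauses. For each control state $q$, introduce a relation $R_q$ on register contents. Require that the initial configuration is included, that the relations are closed under each instruction, and that $R_{\rm halt}$ is empty. For example, an increment gives the clause
$$R_q(x,\bar z)\wedge y=x+1\ \to\ R_{q'}(y,\bar z).$$
These requirements form a universal sentence, and relations $R_q$ satisfying it exist exactly when the machine never halts.

Impose this sentence as in §5.1, with $a,b,c$ among the unknown relations and with $d\ge\ell+2$. Require the geometric variables to be jointly independent of $\bar X$.

*Step 2: reading the law.* For $i\le\ell$, introduce an event $E_i$ with $1_{E_i}\preceq X_iN_i$ and with $X_i\equiv N_i$ on $E_i$. Thus $E_i=\{\lambda_i(X_i)=N_i\}$ for an injective partial map $\lambda_i$. Require
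$$P\Big(\bigcap_iE_i\ \Big|\ N_1,\dots,N_\ell\Big)=P\big((N_1,\dots,N_{\ell+1})\in a\ \big|\ N_1,\dots,N_\ell\big).$$
This says that, for every $x\in\mathbb N^\ell$,
$$P(\lambda_i(X_i)=x_i\text{ for all }i)=\sum_{j:(x,j)\in a}2^{-j}.$$
If $a$ codes a law $p$, the right sides sum to 1. Then every $\lambda_i$ is total, and $\bar X$ has law $p$ up to relabelling. Conversely, the requirement can be met whenever $a$ codes the law of $\bar X$.

*Step 3: testing whether $b$ is infinite.* Write $(N,J,J')=(N_1,N_2,N_3)$, and require $Z\equiv NJJ'$. Introduce $U,U'$, each uniform given $Z$, with
$$U\perp J'\mid NJ,\qquad U'\perp J\mid NJ'.$$
Their conditional sizes are then functions $u(N,J)$ and $u'(N,J')$. Introduce also a fair event $C$ independent of $Z$.

Impose each of the following formulas given $Z$, on the stated event. Each of these events is determined by $Z$.

| Event | Formula | Effect |
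|---|---|---|
| $J=J'$ | $\mathrm{Eq}(U,U')$ | $u'=u$ |
| $(N,J)\notin c$ | $U$ is constant | $u(N,J)=1$ |
| $J'=J+1$, $(N,J)\in c$, $(N,J')\notin c$ | $\mathrm{Eq}(U,1_C)$ | $u(N,J)=2$ |
| $J'=J+1$, $(N,J')\in c$ | $\exists U_1\perp U_2$ with $\mathrm{Eq}(U_1,U')$, $\mathrm{Eq}(U_2,U')$, $\mathrm{Eq}(U,U_1U_2)$ | $u(N,J)=u(N,J+1)^2$ |

Since $c=c_b$, these equations have exactly one solution:
$$\log u(b_j,i)=2^{\,b_j-j+2-i}\quad\text{for }(b_j,i)\in c_b,\qquad u=1\text{ elsewhere}.$$
Finally, require that, given $Z$, the variable $V$ is equivalent to $U$ on $\{J=1\}$ and is constant on $\{J\ne1\}$. Then
$$H(V|Z)=\sum_j2^{-b_j}\cdot\frac12\cdot2^{\,b_j-j+1}=\sum_{j=1}^{|b|}2^{-j}.$$
This is at most 1, with equality exactly when $b$ is infinite. Together with Steps 1 and 2, this proves (i) and the "if" part of (ii).

For "only if", choose a code $a$ of the law and an infinite $b$ on which the machine never halts. Take conditionally uniform variables of the sizes above. Given $Z$, their entropy and that of their witnesses is $O(1+\log u(N,1))$. Since $\mathbb E\log u(N,1)=2$, all witnesses have finite entropy. ∎

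## 6. Proof of Theorem 3

Take $\phi$ from Proposition 5 and $\phi^*$ from Lemma 4.

**(a)** Let $\Phi(B,\bar X)$ be
$$\exists V,Z:\ \phi^*(B,\bar X,V,Z)\ \wedge\ H(V|Z)\ge H(B).$$

**(b)** Let $\psi(B,\bar A)$ be the quantifier-free part of the CI formula
$$\phi^*(B,\bar X,V,Z)\ \wedge\ \mathrm{Dom}(\bar XV,B).$$
Here $\bar A$ lists all its variables other than $B$, including the witnesses. Let $\Psi(\bar X)$ be
$$\psi(B,\bar A)\ \wedge\ \mathrm{Split}(B,\bar A)\ \wedge\ H(V|Z)\ge H(B),$$
with every variable except $\bar X$ existentially quantified. This has the form (1).

Every member of $\mathcal K$ satisfies $\Psi$, with $B$ a fair bit. The constant law also satisfies it. Linear entropy inequalities are preserved by products, so every member of $\langle\mathcal K\rangle$ satisfies $\Psi$.

Conversely, suppose that $\Psi$ holds, and factor $(B,\bar A)$ by Lemma 3. Conditional mutual information is nonnegative and additive over the factors, so $\psi$ holds in each factor.

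In a factor where $B$ is constant, Lemma 2 makes $\bar X$ and $V$ constant. In every other factor $B$ is a fair bit, so $\phi$ holds there and $H(V|Z)\le1=H(B)$. The reverse inequality holds for the sum over the factors, which forces equality in each. By Proposition 5, the law of $\bar X$ in each factor with a fair bit belongs to $\mathcal K$. Hence $\Psi$ defines $\langle\mathcal K\rangle$.

It remains to prove necessity in the characterization. A class defined by an existentially quantified conjunction of linear entropy inequalities contains the constant law and is closed under products. It is $\Sigma^1_1$, because membership asserts the existence of a code for an extended joint law satisfying arithmetical conditions.

**(c)** By (a), it suffices to define a fair bit in $\Sigma_1^H$. Let $P_0$ be the following law of $(B,X,Y)$. The variable $X$ is uniform on $\{0,2,3\}$. Given $X$, the variable $Y$ is uniform on $2^X$ points. The variable $B$ is an independent fair bit.

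By (b), some formula $\Psi_0$ of the form (1) defines the powers $P_0^{\otimes n}$, $n\ge0$, up to relabelling. Consider
$$\exists X,Y,O:\quad\Psi_0(B,X,Y)\ \wedge\ H(O)\le0\ \wedge\ \neg\big(B|O\overset r\sim Y|X\big).$$
Under $P_0^{\otimes n}$, the variable $B$ is uniform on $2^n$ points. Given $X=(x_1,\dots,x_n)$, the variable $Y$ is uniform on $2^{x_1+\dots+x_n}$ points. So the channel atom holds exactly when $n$ is a sum of $n$ terms from $\{0,2,3\}$, that is, when $n\ne1$. The displayed formula therefore says exactly that $B$ is a fair bit. ∎

## 7. The upper bounds in Theorems 1 and 2

**$\mathsf{Feas}_k$ is arithmetical.** Being a presentation is an arithmetical condition on a code, with the names of the states read off from the label sizes. It remains to replace schemes by finite objects.

Given a scheme and $\delta>0$, choose a finite set of complete transcripts of probability greater than $1-\delta$. These transcripts use finitely many entries of the terminals' stochastic kernels. Round these entries down to rationals. At every history, give all remaining mass to a default symbol. With fine enough rounding, the law of the transcript changes by at most $2\delta$ in total variation.

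Thus schemes with finite rational descriptions suffice. For such a scheme, $P_e$ is an absolutely convergent series in the network data, so "$P_e<1/m$" is arithmetical. Feasibility says that, for every $m$, some finite description satisfies this condition.

**Memoryless capacity classes are arithmetical and closed under products.** They are arithmetical because block codes are finite objects. Under a product, the entropies $H(W_i)$ add, and codes of equal length can be run in parallel. These classes also contain the constant law.

Applying Theorem 3(c) to each of these classes and to its complement gives the upper bound in Theorem 1. Theorem 3(b) gives the upper bound in Theorem 2(a).

For Theorem 2(b), a fair bit is defined, as in [1], by
$$\mathrm{bit}(B):\quad H(B)>0\ \wedge\ \mathrm{Eq}(B,B)\ \wedge\ \forall U\,\big(U\preceq B\to(H(U)=0\vee B\preceq U)\big).$$
This is a conjunction of an existential and a universal formula. With $\Phi$ from Theorem 3(a), both $\exists B\,(\mathrm{bit}(B)\wedge\Phi)$ and $\forall B\,(\mathrm{bit}(B)\to\Phi)$ define $\mathsf{Feas}_k$. They are in $\Sigma_2^{\rm ent}$ and $\Pi_2^{\rm ent}$ respectively.

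## 8. The lower bounds

All laws used below are valid descriptions of networks. The bounds therefore do not depend on how a formula treats other laws.

### 8.1 No quantifier-free formula

Let one sender have a $\mathrm{Bern}(w)$ source, to be sent to one receiver over a binary erasure channel with erasure probability $\eta$. Present the channel with an independent $\mathrm{Bern}(\theta)$ input. Make all unused variables constant. For $\mathsf{Feas}_k$, use one state and independent labels that are uniform on three points. The parameters range over $\theta,\eta\in(0,1)$ and $w\in(0,1/2)$.

For each of $\mathsf{BC}$, $\mathsf{IC}$ and $\mathsf{Feas}_k$ $(k\ge2)$, membership holds when $h(w)<1-\eta$, by Shannon's theorems. It fails when $h(w)>1-\eta$, by Fano's inequality.

Every joint entropy is a linear combination of
$$1,\quad h(\theta),\quad\eta h(\theta),\quad h(\eta),\quad h(w).\tag{7}$$
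The supports are fixed and finite, so every channel atom is a Boolean combination of polynomial equations in the parameters. The truth value of a $\Delta_0^H$ formula thus depends only on the signs of finitely many nonzero real-analytic functions. Each is a polynomial or a linear combination of (7).

If the formula is correct, the product of these functions vanishes on the connected analytic surface $\eta=1-h(w)$. So one of them vanishes identically there.

This function cannot be a combination of (7), because $1,h(\theta),\eta h(\theta),h(\eta),1-\eta$ are linearly independent. If it were a polynomial, $h$ would be an algebraic function. But a nonzero algebraic function is asymptotic to a constant times a power of $w$ as $w\downarrow0$, whereas $h(w)\sim w\log(1/w)$. This completes the proof of Theorem 1. ∎

### 8.2 A necessary condition for $\Sigma_1^{\rm ent}$

Put the quantifier-free part of a $\Sigma_1^{\rm ent}$ formula in disjunctive normal form. Each disjunct is a conjunction of weak or strict linear entropy inequalities, and so is preserved by products. The pigeonhole principle gives:

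> $(*)$ For each $\Sigma_1^{\rm ent}$ class there is an $m$ such that, among any $m$ of its members, two have their product in the class.

### 8.3 Not in $\Pi_1^{\rm ent}$

Consider the channel with inputs $X_1,X_2\in\{0,1\}$ and first output $Y_1=X_1$. The second output $Y_2$ is $X_2$ if $X_1=1$, and is an erasure otherwise. Regard this as a broadcast channel or as an interference channel.

Independent inputs with $X_1\sim\mathrm{Bern}(\alpha)$ and $X_2$ uniform achieve
$$r(\alpha)=(I(X_1;Y_1),I(X_2;Y_2))=(h(\alpha),\alpha).$$
By Fano's inequality and the concavity of $h$, every achievable pair satisfies
$$R_1\le h(\beta),\qquad R_1+R_2\le h(\beta)+\beta$$
for some $\beta\in[0,1]$.

Let $1/2<\alpha<2/3$ and $\delta>0$. Then $r(\alpha)+(\delta,0)$ is not achievable. Indeed, the first inequality would force $\beta<\alpha$, which contradicts the second because $h(x)+x$ increases on $[0,2/3]$.

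Given $m$, choose distinct $\alpha_1,\dots,\alpha_m\in(1/2,2/3)$ and put $r_i=r(\alpha_i)+(\delta,0)$. Take $\delta$ small. By strict concavity, each midpoint $(r_i+r_j)/2$ with $i\ne j$ is then strictly below some $r(\gamma)$ in both coordinates. So $r_i+r_j$ is in the interior of the capacity region of two parallel copies of the channel. The complements of $\mathsf{BC}$ and $\mathsf{IC}$ therefore violate $(*)$.

For $\mathsf{Feas}_k$ with $k\ge3$, use the broadcast version with a single state. Take two independent binary sources whose entropies are the coordinates of $r_i$. The same Fano bounds, whose error terms tend to zero with $P_e$ uniformly in $n$, show that these networks are infeasible. Their pairwise products are presentations of single-state networks, which are feasible by separate source and channel coding. So $\mathsf{Feas}_k\notin\Pi_1^{\rm ent}$.

### 8.4 $\mathsf{Feas}_k$ is not in $\Sigma_1^{\rm ent}$

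Partition $\mathbb N$ into infinite sets $D_1,D_2,\dots$. The network $\mathcal N_j$ has states $s\in\mathbb N$, initial law $p_S(s)=2^{-s}$ and transition $S'=S+1$. State $s$ is *on* if $r!\le s<(r+1)!$ for some $r\in D_j$.

Terminal 1 has a uniform two-bit source, which terminal 2 must reproduce. In each channel use, terminal 1 sends three bits. They reach terminal 2 if the state is on, and are erased otherwise.

Each $\mathcal N_j$ is feasible. Take $r\in D_j$ with $r\ge3$, and let $n=r\cdot r!$. If the initial state is at most $r!$, the channel is on at all times $t$ with $r!<t\le n$. These times carry $3(n-r!)\ge2n$ bits. So the error is at most $2^{-r!}$, and $r$ can be arbitrarily large.

For $i\ne j$, the product of $\mathcal N_i$ and $\mathcal N_j$ is infeasible. With probability $1/4$, both initial states equal 1, and then at most one channel is on at any time. In that case at most $3n$ bits arrive while $4n$ are required, so decoding succeeds with probability at most $2^{-n}$. Thus $P_e\ge1/8$ for every $n$.

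Finally, rename state $s$ of $\mathcal N_j$ so that its label has size $\pi_j^{\,s}$, where $\pi_j$ is the $j$th odd prime. The presentations have finite entropy. In a product of two of them, the label sizes $\pi_i^{\,s}\pi_j^{\,s'}$ are distinct for distinct pairs $(s,s')$. So the product is a presentation of the product network.

Hence $\mathsf{Feas}_k$ violates $(*)$. This completes the proof of Theorem 2. ∎
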